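\documentclass{amsart}
\usepackage{times,amsfonts,amssymb,amsthm}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\IE}{{\mathbb E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newcommand{\ie}[1]{\operatorname{\mathbb E}\bigl[ #1 \bigr]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Concentration of cocycles along random walks]
{Concentration of cocycles along random walks: a short proof of the Erschler--Ozawa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b$ be a $1$-cocycle of an orthogonal representation and $X_n$ a symmetric
random walk on the group. Erschler and Ozawa proved that $\|b(X_n)\|^2/n$ has a
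constant limit in probability exactly when all finite-dimensional summands of
$b$ are coboundaries. We give a short proof of their theorem, including its
bound on the dimension of a non-trivial summand. The proof uses the pairwise
orthogonality of the inner products of martingale increments along the walk,
and a comparison of the two halves of a trajectory. It needs no estimates of
higher moments, and it gives the equivalence for every non-degenerate symmetric
measure for which $b$ is square integrable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Convention}
We fix a $\sigma$-compact locally compact group $G$, a strongly continuous
orthogonal representation $\pi$ of $G$ on a real Hilbert space $\cH$, and a
Borel probability measure $\mu$ on $G$. We assume that
\begin{itemize}
\item $\mu$ is symmetric;
\item $\mu$ is non-degenerate: no proper closed subgroup has full measure.
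\end{itemize}
The random walk is $X_0=e$, $X_n=s_1\cdots s_n$, where the $s_k$ are
independent with law $\mu$. Vector-valued integrals and $L^2$-spaces are taken
in the sense of Bochner, and $\|f\|_\mu^2:=\int\|f\|^2\,d\mu$.

\subsection*{Formulation of the result}
A \emph{cocycle} is a continuous map $b\colon G\to\cH$ with
$b(gx)=b(g)+\pi_gb(x)$. It is \emph{harmonic} if $\int b\,d\mu=0$. The cocycles
$\partial v(g):=v-\pi_gv$, $v\in\cH$, are called \emph{coboundaries}, or
\emph{cohomologically trivial}. A \emph{summand} of $b$ is a cocycle $Pb$,
where $P$ is an \emph{invariant projection}, that is, an orthogonal projection
commuting with $\pi(G)$. The \emph{dimension} of a cocycle is that of the
linear span of its values. This span is $\pi(G)$-invariant, so the
finite-dimensional summands of $b$ are the cocycles $Pb$ with $P$ an invariant
projection of finite rank.

\begin{maintheorem}\label{thm:main}
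For a cocycle $b$ with $\|b\|_\mu<\infty$, the following are equivalent:
\begin{enumerate}
\item\label{it:alg} all finite-dimensional summands of $b$ are coboundaries;
\item\label{it:prob} $\|b(X_n)\|^2/n$ converges in probability to a constant.
\end{enumerate}
Suppose in addition that $b$ is non-zero and harmonic, with
$\int\|b\|^4\,d\mu<\infty$, and let $c=\|b\|_\mu^2$. Then
\[
\beta:=\lim_{n\to\infty}\frac1{2c^2}
\IE\Bigl[\Bigl(\frac{\|b(X_n)\|^2}{n}-c\Bigr)^2\Bigr]
\]
exists, and it vanishes if and only if \eqref{it:alg} and \eqref{it:prob} hold.
When $\beta>0$, some summand of $b$ of dimension at most $1/\beta$ is not a
coboundary.
\end{maintheorem}

This is the main theorem of Erschler and Ozawa \cite[Theorem~A]{eo}, under
weaker hypotheses. They take $G$ compactly generated and $\mu$ symmetric and
absolutely continuous, with density bounded below on an open generating
neighborhood of $e$, and with all moments of the word length finite. A closed
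subgroup of full measure must then contain that neighborhood, so $\mu$ is
non-degenerate. Also $\|b(x)\|$ is at most a constant times the word length of
$x$, so it has all moments. Thus Theorem~\ref{thm:main} contains their
statement. They use it to obtain criteria for property $H_{\mathrm{FD}}$ of
Shalom \cite{shalom}. We do not treat these applications here, nor the limit
law for $\|b(X_n)\|/\sqrt n$ given in \cite[Theorem~2.4]{eo}.

The proof in \cite{eo} is the only earlier one that we know. It first shows
that the cocycles form a Hilbert space for $\|\cdot\|_\mu$
\cite[Lemma~2.1]{eo}, in order to pass to a harmonic cocycle. It then
decomposes this cocycle along the spectrum of an invariant Hilbert--Schmidt
operator, and computes $\beta$ by a recursion for the fourth moment. Finally,
to get from \eqref{it:prob} to $\beta=0$, it needs a bound on the sixth moment
of $\|b(X_n)\|/\sqrt n$, which is proved by an induction on the exponent
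\cite[Lemma~2.3]{eo}.

Our argument differs in three ways.
\begin{itemize}
\item The bound on higher moments disappears. If \eqref{it:prob} holds, then
the displacements over the two halves of a trajectory are almost orthogonal, by
the converse of Pythagoras' theorem. Their inner product is dominated by a
product of two \emph{independent} norms, so second moments suffice to control
its mean square. That mean square detects the finite-dimensional summands.
\item No analysis on the space of cocycles is needed. We take the harmonic part
of $b$ in a subspace of $L^2$ which is closed for a trivial reason, and we
never need to know that this harmonic part is a cocycle.
\item One formula, \eqref{eq:pair} below, does all the computing. Its mean
gives the reduction to the harmonic part, and its mean square gives both
implications and the value of $\beta$. For the dimension bound we look at a
single eigenspace.
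\end{itemize}

Several ingredients come from earlier work. Projecting away from the
coboundaries goes back to Guichardet \cite{guichardet}, and the approximation
in Lemma~\ref{lem:h} follows \cite[Lemma~2.2]{eo}; it is a martingale
approximation in the spirit of Kipnis and Varadhan \cite{kv}. Applying the mean
ergodic theorem to the covariance of a harmonic cocycle is an idea of Ozawa
\cite{ozawa}, who was inspired by Chifan and Sinclair \cite{cs}. The resulting
operator $A$, its use to produce summands, and the formula
$\beta=\|A\|^2/c^2$ are from \cite{eo}. Naor and Peres proved a linear bound
like \eqref{eq:linear} for cocycles, and they cut the trajectory into two
halves to do so in Hilbert space \cite[Theorem~2.1 and Remark~2.6]{np}. The
orthogonality in Lemma~\ref{lem:orth} is of the kind familiar from degenerate
$U$-statistics \cite{hoeffding}. No result of these papers is assumed below.
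We use only the spectral theorem, the mean ergodic theorem in Hilbert space,
and the law of large numbers.

\section{Pairs of increments and finite-dimensional summands}

Let $\Omega$ be the set of those $f\in L^2(G,\mu;\cH)$ for which
\[
\pi_s^{-1}f(s)=-f(s^{-1})\qquad\text{for $\mu$-a.e.\ }s .
\]
It is a closed subspace, being the fixed space of the linear isometry that
sends $f$ to $s\mapsto-\pi_sf(s^{-1})$. It contains $b$ and the space $B$ of
coboundaries. For $f\in\Omega$ put
\[
D_k:=\pi(X_{k-1})f(s_k),\qquad M_n(f):=D_1+\dots+D_n .
\]
If $f$ is a cocycle, then $M_n(f)=f(X_n)$. In general
\begin{equation}\label{eq:expand}
\|M_n(f)\|^2=\sum_{k=1}^n\|f(s_k)\|^2+2\sum_{1\le j<k\le n}\ip{D_j,D_k}.
\end{equation}
Applying $\pi(X_j)^{-1}$ to both $D_j$ and $D_k$, we get for $j<k$
\begin{equation}\label{eq:pair}
\ip{D_j,D_k}=-\ip{f(s_j^{-1}),\,\pi(s_{j+1}\cdots s_{k-1})f(s_k)} .
\end{equation}

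From now on $h\in\Omega$ denotes the orthogonal projection of $b$ onto
$\Omega\cap B^\perp$, and $c:=\|h\|_\mu^2$.

\begin{lemma}\label{lem:h}
The function $h$ has the following properties.
\begin{enumerate}
\item[(a)] $\int h\,d\mu=0$, and $h=b$ if $b$ is harmonic.
\item[(b)] $\frac1n\ie{\|b(X_n)-M_n(h)\|^2}\to0$.
\item[(c)] For an invariant projection $P$ of finite rank, $Pb$ is a coboundary
if and only if $Ph=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\Omega$ and $m=\int f\,d\mu$. Since $\int\pi_s^{-1}f(s)\,d\mu(s)=-m$,
we have $\int\ip{f,\partial v}\,d\mu=2\ip{m,v}$ for all $v\in\cH$. So
$f\perp B$ if and only if $m=0$, which gives (a).

The operator $T_0=\int\pi_s\,d\mu(s)$ is a self-adjoint contraction. By
\eqref{eq:pair}, for $k\ge2$,
\[
\sum_{j<k}\IE\ip{D_j,D_k}=-\ip{m,(1+T_0+\dots+T_0^{k-2})m}\le0,
\]
because $1+t+\dots+t^{k-2}\ge0$ on $[-1,1]$. Hence \eqref{eq:expand} gives
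\begin{equation}\label{eq:linear}
\ie{\|M_n(f)\|^2}\le n\|f\|_\mu^2\qquad(f\in\Omega).
\end{equation}
Now $b(X_n)-M_n(h)=M_n(b-h-\partial v)+\partial v(X_n)$, and the last term has
norm at most $2\|v\|$. So the upper limit in (b) is at most
$\|b-h-\partial v\|_\mu^2$ for every $v$. As $b-h\in\overline B$, this proves
(b).

For (c), note that $P\partial v=\partial Pv$. Therefore $Ph\perp B$, and
$P(b-h)$ lies in the closure of $\partial(P\cH)$. This space is
finite-dimensional, hence closed, so $Pb=Ph+\partial v$ a.e.\ for some $v$. If
$Pb\in B$, then $Ph\in B\cap B^\perp=\{0\}$. If $Ph=0$, then the zero set of the
cocycle $Pb-\partial v$ is a closed subgroup of full measure, and so
$Pb=\partial v$ on all of $G$.
\end{proof}

Let $\cS$ be the Hilbert space of self-adjoint Hilbert--Schmidt operators on
$\cH$, with the inner product $\ip{S,S'}=\Tr(SS')$ and the corresponding norm.
For $\xi\in\cH$, the operator $\xi\otimes\xi\colon u\mapsto\ip{u,\xi}\xi$
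satisfies $\ip{S,\xi\otimes\xi}=\ip{S\xi,\xi}$. Define
\[
\Sigma:=\int h(s)\otimes h(s)\,d\mu(s)\in\cS,\qquad
TS:=\int\pi_sS\pi_s^{-1}\,d\mu(s).
\]
Then $T$ is a self-adjoint contraction of $\cS$. Since
$\int\|\pi_sS\pi_s^{-1}-S\|^2\,d\mu(s)=2\ip{S-TS,S}$ and $\mu$ is
non-degenerate, the fixed space of $T$ consists of the $S\in\cS$ that commute
with $\pi(G)$. Let $A$ be the orthogonal projection of $\Sigma$ onto this
space. Thus
\begin{equation}\label{eq:A}
\ip{A,S}=\ip{\Sigma,S}=\int\ip{Sh,h}\,d\mu
\qquad\text{if $S\in\cS$ commutes with $\pi(G)$},
\end{equation}
and by the mean ergodic theorem
\begin{equation}\label{eq:ergodic}
\Sigma_n:=\tfrac1n(1+T+\dots+T^{n-1})\Sigma\longrightarrow A\quad\text{in }\cS.
\end{equation}

\begin{lemma}\label{lem:A}
Condition \eqref{it:alg} holds if and only if $A=0$. If $A\ne0$, then some
summand of $b$ of dimension at most $c^2/\|A\|^2$ is not a coboundary.
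\end{lemma}

\begin{proof}
If $P$ is an invariant projection of finite rank, then
$\|Ph\|_\mu^2=\ip{A,P}$ by \eqref{eq:A}. So $A=0$ implies \eqref{it:alg}, by
Lemma~\ref{lem:h}(c).

Suppose that $A\ne0$, and let $\lambda=\sup_{\|\xi\|=1}\ip{A\xi,\xi}$. Taking
$S=A$ in \eqref{eq:A} gives $0<\|A\|^2\le\lambda c$. So $\lambda>0$, and since
$A$ is compact, $\lambda$ is an eigenvalue of some finite multiplicity $d\ge1$.
The projection $P$ onto its eigenspace is invariant, and
\[
0<\lambda d=\ip{A,P}=\|Ph\|_\mu^2\le c .
\]
Hence $Pb$ is not a coboundary, by Lemma~\ref{lem:h}(c), and
$d\le c/\lambda\le c^2/\|A\|^2$.
\end{proof}

In the rest of the proof, $D_k$ and $M_n$ are formed with $f=h$.

\begin{lemma}\label{lem:orth}
The random variables $\ip{D_j,D_k}$, $j<k$, are pairwise orthogonal in $L^2$,
and
\[
\ie{\ip{D_j,D_k}^2}=\ip{\Sigma,T^{k-j-1}\Sigma}.
\]
\end{lemma}

\begin{proof}
They lie in $L^2$, since $|\ip{D_j,D_k}|\le\|h(s_j)\|\,\|h(s_k)\|$ and the two
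factors are independent. By \eqref{eq:pair}, $\ip{D_j,D_k}$ depends only on
$s_j,\dots,s_k$. As $\int h\,d\mu=0$ and $\mu$ is symmetric, it integrates to
zero in $s_j$ alone, and also in $s_k$ alone. Of two different intervals
$[j,k]$ and $[j',k']$, one has an endpoint outside the other. Integrating first
in the step with that index proves orthogonality.

For the formula, use
$\ip{\xi,\pi_g\eta}^2=\ip{\xi\otimes\xi,\pi_g(\eta\otimes\eta)\pi_g^{-1}}$ with
the independent variables $\xi=h(s_j^{-1})$, $g=s_{j+1}\cdots s_{k-1}$ and
$\eta=h(s_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Z_n:=\|M_n\|^2/n$. By Lemma~\ref{lem:h}(b),
$\sqrt{Z_n}-\|b(X_n)\|/\sqrt n\to0$ in probability. So \eqref{it:prob} says
that $Z_n$ converges in probability to a constant. Consider
\[
W_n:=\frac2n\sum_{1\le j<k\le n}\ip{D_j,D_k},\qquad
U_n:=\frac1n\sum_{1\le j\le n<k\le2n}\ip{D_j,D_k}.
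\]
Lemma~\ref{lem:orth}, together with \eqref{eq:ergodic} and \eqref{eq:A}, gives
\begin{align}
\ie{W_n^2}&=\frac4{n^2}\sum_{k=1}^{n-1}k\ip{\Sigma,\Sigma_k}
 \longrightarrow2\|A\|^2,\label{eq:W}\\
\ie{U_n^2}&=\frac1{n^2}\sum_{p,q=0}^{n-1}\ip{\Sigma,T^{p+q}\Sigma}
 =\|\Sigma_n\|^2\longrightarrow\|A\|^2.\label{eq:U}
\end{align}
By \eqref{eq:expand} and the law of large numbers,
\begin{equation}\label{eq:lln}
Z_n-W_n=\frac1n\sum_{k=1}^n\|h(s_k)\|^2\longrightarrow c\quad\text{in }L^1.
\end{equation}

If \eqref{it:alg} holds, then $A=0$ by Lemma~\ref{lem:A}. So $Z_n\to c$ in
$L^1$ by \eqref{eq:W} and \eqref{eq:lln}, and \eqref{it:prob} holds.

Conversely, suppose that $Z_n$ converges in probability to a constant $\kappa$.
By \eqref{eq:W} and \eqref{eq:lln} the sequence $Z_n$ is uniformly integrable,
so it converges in $L^1$. Put $Z_n':=\|M_{2n}-M_n\|^2/n$. The vector
$\pi(X_n)^{-1}(M_{2n}-M_n)$ is the sum $M_n$ formed with the steps
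$s_{n+1},\dots,s_{2n}$. Hence $Z_n'$ is an independent copy of $Z_n$, and
therefore $Z_nZ_n'\to\kappa^2$ in $L^1$. Since
$U_n=\ip{M_n,M_{2n}-M_n}/n$, we have
\[
U_n=Z_{2n}-\tfrac12(Z_n+Z_n')\to0\ \text{ in probability},
\qquad\text{and}\qquad U_n^2\le Z_nZ_n' .
\]
It follows that
\[
\ie{U_n^2}\le\ie{\min(U_n^2,\kappa^2)}+\ie{|Z_nZ_n'-\kappa^2|}\longrightarrow0 .
\]
So $A=0$ by \eqref{eq:U}, and \eqref{it:alg} holds by Lemma~\ref{lem:A}.

Finally, let $b$ be non-zero and harmonic, with $\int\|b\|^4\,d\mu<\infty$.
Then $h=b$ and $Z_n=\|b(X_n)\|^2/n$, and the convergence in \eqref{eq:lln}
takes place in $L^2$. So \eqref{eq:W} shows that $\ie{(Z_n-c)^2}\to2\|A\|^2$.
Thus $\beta$ exists and equals $\|A\|^2/c^2$, and the remaining assertions are
those of Lemma~\ref{lem:A}.
\end{proof}

\begin{remark}
Just before \cite[Lemma~2.3]{eo} it is left open whether
$\ie{\|b(X_n)\|^4}=O(n^2)$ for cocycles that are not harmonic. We did not need
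this bound, but cutting the trajectory in two proves it whenever
$\int\|b\|^4\,d\mu<\infty$. Let $\sigma_n$ be the standard deviation of
$\|b(X_n)\|^2$. For $n\ge2$ put $k=\lfloor n/2\rfloor$ and $l=n-k$. The vectors
$\xi=b(X_k^{-1})$ and $\eta=b(X_k^{-1}X_n)$ are independent, with the laws of
$b(X_k)$ and $b(X_l)$, and
$\|b(X_n)\|^2=\|\xi\|^2+\|\eta\|^2-2\ip{\xi,\eta}$. By \eqref{eq:linear},
$\ie{\ip{\xi,\eta}^2}\le kl\|b\|_\mu^4$, so
\[
\sigma_n\le(\sigma_k^2+\sigma_l^2)^{1/2}+n\|b\|_\mu^2 .
\]
As $(k^2+l^2)^{1/2}\le3n/4$, induction gives
$\sigma_n\le n\max\{\sigma_1,4\|b\|_\mu^2\}$. Together with \eqref{eq:linear}
this is the required bound. It can also be deduced from the martingale
decomposition in the proof of \cite[Theorem~2.1]{np} and Burkholder's
inequality.
\end{remark}

\end{document}
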